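\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Closed geodesics in real affine surfaces: universality and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the locus of real affine structures carrying a closed geodesic contains every open subset of a cube as a slice, on any closed oriented surface. We also prove that no algorithm decides whether an affine surface given by rational data has a closed geodesic. The proof makes the slope of a geodesic run a counter machine.
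\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Boulanger, Ghazouani and Tahar proved that every closed dilation surface has a closed geodesic. They asked for a characterisation of the affine structures on closed surfaces which have one \cite[Problem~1.3]{BGT}. As in their question, our structures have finitely many conical singularities and closed geodesics must avoid them. We show that, for real affine structures, the answer along a family can be any open set.

\begin{thm}\label{thm:main}
Let $S$ be a closed oriented surface and let $d\geq1$. There are a finite set $\Sigma\subset S$ and a family $X_{t,c}$ of real affine structures on $S$ with singular set $\Sigma$, indexed by $(t,c)\in(0,1)\times(0,1)^d$, with the following property. For every open set $U\subset(0,1)^d$ there is $t\in(0,1)$ such that
\[
\{c\in(0,1)^d \ :\ X_{t,c}\text{ has a closed geodesic}\}=U .
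\]
\end{thm}

The family is elementary. All its members are made of the same polygons, with the same identifications of sides. The parameters only multiply the transverse derivative of some gluing maps by $2^{\pm t}$ or $2^{\pm c_i}$. Yet the surfaces without closed geodesics in a slice may form a Cantor set of positive measure, or any other closed set.

The construction is effective, and this rules out any algorithmic characterisation. Call a structure \emph{rational} if it is given by polygons with rational vertices and gluing maps with rational coefficients.

\begin{cor}\label{cor:undecidable}
On every closed oriented surface there is a computable sequence $(Y_k)_{k\geq1}$ of rational real affine structures, with fixed polygons and convergent gluing maps, such that:
\begin{enumerate}
\item no algorithm decides, given $k$, whether $Y_k$ has a closed geodesic;
\item among the $Y_k$ which have one, the least number of segments into which the polygons cut a closed geodesic is not bounded by any computable function of $k$.
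\end{enumerate}
\end{cor}

\subsection{Earlier work}
Masur proved that every translation surface has a closed geodesic \cite{Mas86}, and Vorobets bounded the length of the shortest one explicitly in terms of the topology and the area \cite{Vor05}. The theorem of \cite{BGT} extends Masur's to dilation surfaces. For flat metrics with arbitrary cone angles the question contains the periodic orbit problem for polygonal billiards, see \cite{Sch09}. A recent preprint of Forni \cite{For26} announces that a closed geodesic always exists in that case. We do not use it.

Undecidability is a known phenomenon in dynamics. It occurs for piecewise affine maps of the plane \cite{Moo90,KCG94}, for ray tracing in space \cite{RTY94} and for some steady Euler flows \cite{CMPP21}. Our arithmetic tools are classical. They are Minsky's counter machines \cite{Min67} and Conway's encoding of them by maps of Collatz type \cite{Con72}. Periodic configurations of counter machines are studied in \cite{BCN02}. The use of the digits of a real parameter as an oracle is found in \cite{SS94}. What we add is the realisation of these systems by the geodesics of a closed affine surface, with control of \emph{all} its closed geodesics, and a mechanism by which a geodesic measures the parameters of the surface.

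\subsection{One multiplier or two}
Call an affine structure \emph{diagonal} if it has an atlas whose transition maps are of the form
\[
(x,y)\longmapsto(Ax+B,\ Dy+C),\qquad A,D>0 .
\]
Dilation structures are those for which $A=D$ always holds, and they all have closed geodesics. Allowing the two multipliers to differ is enough to produce our examples.

\begin{thm}\label{thm:diagonal}
For every $d$ there is a closed surface on which Theorem~\ref{thm:main} holds with diagonal structures. There is also a closed surface on which Corollary~\ref{cor:undecidable} holds with diagonal structures.
\end{thm}

The reason is that the slope of a geodesic is constant on a dilation surface. On a diagonal surface it changes, and its logarithm can store an arbitrarily large integer.

\subsection{Strategy of proof}
The building block is the quotient of a quadrant of the plane by a non-scalar expanding diagonal matrix. This is a compact annulus with no closed geodesic in its interior. The proof has four steps.

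\begin{enumerate}
\item A geodesic of slope about $2^{-20m}$ crosses such an annulus after a number of turns proportional to $m$. Its exit point reveals a residue of $m$, and each turn multiplies its slope by a constant. Several annuli together apply a map of Collatz type to $m$.
\item Further annuli absorb every geodesic which misses the intended exits. Closed geodesics then correspond to cycles of the Collatz map.
\item A gluing map can also add a small real number to the logarithm of the slope. A geodesic survives only if the sum of these additions stays bounded. So it can check an inequality $|bc-a|\leq 12$, where $c$ is a parameter of the surface and $a,b$ are integers.
\item A counter machine arranges that the checks correspond to small cubes contained in a prescribed open set.
\end{enumerate}

Section~\ref{sec:overview} reduces the theorems to three propositions, which are proved in Sections~\ref{sec:diag} to~\ref{sec:words}.

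\subsection{A limitation and two open problems}
Our method needs holonomy which is not conformal. It says nothing about complex affine structures, and in particular nothing about billiards. Our families also have positive codimension, so they do not describe a generic real affine surface.

\begin{problem}
Is the existence of a closed geodesic decidable for rational complex affine surfaces?
\end{problem}

\begin{problem}
Given $(S,\Sigma)$, do the real affine structures with a closed geodesic contain a dense open set?
\end{problem}

\section{Affine surfaces}\label{sec:affine}

\subsection{Generalities}
Let $S$ be a closed oriented surface and $\Sigma\subset S$ a finite set. A \textbf{real affine structure} with singular set $\Sigma$ is an atlas on $S\setminus\Sigma$ with transition maps in $GL^+(2,\RR)\ltimes\RR^2$. We require each point of $\Sigma$ to be \textbf{conical}: it has a neighbourhood made of finitely many planar sectors, glued cyclically by affine maps which match their apexes. In all our examples the structure does not extend over any point of $\Sigma$.

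A \textbf{closed geodesic} is a closed immersed curve in $S\setminus\Sigma$ which is straight in the charts. It may cross itself, and no condition is put on its parametrisation.

We build surfaces by gluing pieces along boundary segments. A gluing is an affine map of the plane which sends one segment to the other, and places the two pieces on opposite sides of it. For a gluing $(x,y)\mapsto(Ax+B,Dy+C)$ along a vertical segment, we call $A$ the \textbf{transverse multiplier}. It can be changed without changing the identification of the two segments. This gluing multiplies slopes by $D/A$.

\begin{defn}
A \textbf{standard family} $(X_c)_{c\in(0,1)^d}$ is obtained from a fixed rational structure by multiplying the transverse multipliers of some gluings by factors of the form $2^{c_i}$ or $2^{-c_i}$.
\end{defn}

The surface and its singular set are the same for all members of a standard family. The structure $X_c$ is rational when all the numbers $2^{c_i}$ are rational.

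\subsection{Hopf annuli}
Let $\alpha\neq\beta$ be positive integers and let $\epsilon,\epsilon'$ be signs. The \textbf{Hopf quadrant} $Q^{\epsilon\epsilon'}(\alpha,\beta)$ is the quotient of
\[
\{(x,y)\neq(0,0)\ :\ \epsilon x\geq0,\ \epsilon'y\geq0\}
\]
by the map $(x,y)\mapsto(2^\alpha x,2^\beta y)$. It is a compact annulus. The two half-axes project to its \textbf{horizontal circle} and its \textbf{vertical circle}.

The \textbf{Hopf half-plane} is the quotient of $\{y\geq0\}\setminus\{(0,0)\}$ by $(x,y)\mapsto(2x+y,2y)$. It is also a compact annulus. Both kinds of annuli have rational polygons as fundamental domains: take the region between the boundary of the square $[-1,1]^2$ and its image.

These pieces are non-conformal versions of dilation cylinders of angles $\pi/2$ and $\pi$. Surfaces assembled from such cylinders appear in \cite{Tah21}, and the trapping property of cylinders of angle $\pi$ is recalled in \cite{BGT}. Dilation cylinders are filled with closed geodesics. Hopf annuli have none in their interior.

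\begin{lem}\label{lem:hopf}
Let $\gamma$ be a closed geodesic of an affine surface which has a Hopf annulus among its pieces. Assume that both boundary circles of the annulus contain a singularity.
\begin{enumerate}
\item If the annulus is a Hopf half-plane, $\gamma$ does not meet it.
\item If it is a quadrant $Q^{\epsilon\epsilon'}$, then $\gamma$ meets its interior along arcs joining the two boundary circles. These arcs have positive slope if $\epsilon\neq\epsilon'$, and negative slope if $\epsilon=\epsilon'$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\gamma$ were tangent to a boundary circle, it would follow it up to a singularity. So $\gamma$ is transverse to the boundary.

If $\gamma$ lay in the interior, it would lift to a piece of a line invariant under a non-trivial power of the defining map. The only such lines are the two axes for a quadrant, and the horizontal axis for the half-plane. They do not meet the interior.

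Hence each passage of $\gamma$ through the interior lifts to a compact segment with both ends on the boundary. There is no such segment in a half-plane. In a quadrant the ends lie on different half-axes, which determines the sign of the slope.
\end{proof}

\section{Collatz systems and open sets}\label{sec:collatz}

\begin{defn}
A \textbf{Collatz system} consists of an integer $p\geq2$, a non-empty set $J\subset\{0,\dots,p-1\}$, and integers $a_j\geq2$ and $b_j$ for $j\in J$. It defines a partial map $f$ of $\ZZ$ by
\[
f(pk+j)=a_jk+b_j\qquad(k\in\ZZ,\ j\in J).
\]
A \textbf{cycle} is a periodic sequence $(m_i)_{i\in\ZZ}$ with $m_{i+1}=f(m_i)$ for all $i$.
\end{defn}

A \textbf{weight} is a vector $w\in[-1,1]^J$. We write $w(m)=w_j$ when $m\equiv j \bmod p$. The \textbf{amplitude} of a cycle is
\[
\sup_{i\leq i'}\ \bigl|w(m_i)+w(m_{i+1})+\dots+w(m_{i'})\bigr| .
\]
It is finite exactly when the weights add up to zero over a period.

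A \textbf{labelling} by a finite alphabet assigns to each $j\in J$ a letter or the empty word. Reading the labels along a period of a cycle gives a word, defined up to cyclic permutation.

A set is \textbf{recursively enumerable} if some algorithm lists its elements. A set $U\subset(0,1)^d$ is \textbf{effectively open} if it is the union of a recursively enumerable family of open boxes with rational vertices. In that case the closed rational boxes contained in $U$ are recursively enumerable too. Indeed, by compactness, such a box is covered by finitely many boxes of the family, and this can be checked.

\section{Overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

The first proposition contains all the geometry.

\begin{prop}\label{prop:geometry}
Let $f$ be a Collatz system and $S$ a closed oriented surface. There is a family $X(w)$, $w\in[-1,1]^J$, of real affine structures on $S$ such that:
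\begin{enumerate}
\item $X(0)$ is rational, and $X(w)$ is obtained from it by multiplying one transverse multiplier by $2^{w_j}$ for each $j\in J$;
\item if $f$ has a cycle of non-negative integers of amplitude at most $4$, then $X(w)$ has a closed geodesic;
\item if $X(w)$ has a closed geodesic, then $f$ has a cycle of amplitude at most $12$.
\end{enumerate}
There is also such a family of diagonal structures, on a surface which depends on $f$.
\end{prop}

The second proposition says that the cycles of a Collatz system can spell any reasonable set of words.

\begin{prop}\label{prop:machine}
Let $L$ be a recursively enumerable set of words over a finite alphabet. There is a labelled Collatz system such that:
\begin{enumerate}
\item every word of $L$ is read along a cycle of non-negative integers;
\item the word read along any cycle is, up to cyclic permutation, a concatenation of one or more words of $L$.
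\end{enumerate}
\end{prop}

For the third proposition we use the alphabet $\{x_0^{\pm1},x_1^{\pm1},\dots,x_d^{\pm1}\}$. A point $c\in(0,1)^d$ gives weight $\pm1$ to $x_0^{\pm1}$ and weight $\pm c_i$ to $x_i^{\pm1}$ for $i\geq1$. The weight of a word is the sum of the weights of its letters. Words are never reduced.

\begin{prop}\label{prop:words}
Let $U\subset(0,1)^d$ be effectively open. There is a recursively enumerable set of words $L$ such that, for every $c\in(0,1)^d$:
\begin{enumerate}
\item if $c\in U$, some word of $L$ has weight $0$ and all its prefixes have weight in $[0,3]$;
\item if some word of $L$ has all its blocks of consecutive letters of weight in $[-12,12]$, then $c\in U$.
\end{enumerate}
\end{prop}

Together they give an effective version of the main theorem.

\begin{thm}\label{thm:effective}
Let $U\subset(0,1)^d$ be effectively open. On every closed oriented surface there is a standard family $(X_c)$ such that $X_c$ has a closed geodesic if and only if $c\in U$. On a suitable surface the family can be taken diagonal.
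\end{thm}

\begin{proof}
Take $L$ from Proposition~\ref{prop:words} and $f$ from Proposition~\ref{prop:machine}. Let $w_j(c)$ be the weight of the label of $j$, and put $X_c=X(w(c))$. This is a standard family.

If $c\in U$, consider the word given by Proposition~\ref{prop:words}(1). It is read along a cycle of non-negative integers, and this cycle has amplitude at most $3$. So $X_c$ has a closed geodesic.

If $X_c$ has a closed geodesic, some cycle has amplitude at most $12$. A word of $L$ is read along a stretch of this cycle, so all its blocks have weight in $[-12,12]$. Hence $c\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B_1,B_2,\dots$ be a computable list of all open boxes in $(0,1)^d$ with rational vertices. Let $V_n$ be the set of $t\in(0,1)$ such that the fractional part of $4^{n-1}t$ lies in $(1/2,3/4)$. The set
\[
\mathcal U=\bigcup_{n\geq1}V_n\times B_n\subset(0,1)^{d+1}
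\]
is effectively open. Let $(X_{t,c})$ be the family which Theorem~\ref{thm:effective} associates with it.

Given an open set $U$, put $e_n=2$ if $B_n\subset U$ and $e_n=1$ otherwise. Let $t=\sum_{n\geq1} e_n4^{-n}$. The fractional part of $4^{n-1}t$ lies in $e_n/4+[1/12,1/6]$. So $t\in V_n$ exactly when $B_n\subset U$, and the slice of $\mathcal U$ at $t$ is $U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
Let $H$ be a recursively enumerable set of positive integers which is not decidable. For $k\geq1$ the intervals
\[
U_k=\Bigl\{c\ :\ 1+\tfrac23\,2^{-k}<2^c<1+\tfrac43\,2^{-k}\Bigr\}\subset(0,1)
\]
are pairwise disjoint, and $U=\bigcup_{k\in H}U_k$ is effectively open. Apply Theorem~\ref{thm:effective} to $U$, and let $Y_k=X_{c_k}$ with $2^{c_k}=1+2^{-k}$. These structures are rational and computable from $k$, and their gluing maps converge. Moreover $Y_k$ has a closed geodesic if and only if $k\in H$. This proves (1).

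Given $k$ and $n$, the existence on $Y_k$ of a closed geodesic made of at most $n$ segments is a first-order statement about real numbers with rational coefficients. It is decidable by Tarski's theorem \cite{Tar51}. A computable bound on $n$ would therefore contradict (1).
\end{proof}

Using the diagonal families in these two proofs gives Theorem~\ref{thm:diagonal}.

\section{The diagonal case (Proof of Proposition~\ref{prop:geometry}, first part)}\label{sec:diag}

From now on $\log$ is the logarithm in base $2$.

\subsection{The reader and the writers}\label{sub:pieces}
We use one quadrant called the \textbf{reader} and, for each $j\in J$, one called a \textbf{writer}:
\[
R=Q^{+-}(20p,20),\qquad W_j=Q^{-+}(20a_j,20).
\]
They are Hopf quadrants because $p\geq2$ and $a_j\geq2$. Choose open intervals $\Delta_j$, $j\in J$, with rational endpoints and with pairwise disjoint closures contained in $(1,2)$. The following segments project to open boundary arcs, which we call \textbf{windows}:
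\begin{align*}
\text{in }R:&\quad I_j=\{0\}\times(-\Delta_j), & E_j&=(2^{20j-5},2^{20j+5})\times\{0\};\\
\text{in }W_j:&\quad E_j'=(-2,-1)\times\{0\}, & I_j'&=\{0\}\times(2^{-5},2^{5}).
\end{align*}
The closures of the windows are embedded arcs, pairwise disjoint in each quadrant. We always use the charts in which the windows have these coordinates.

Glue $E_j$ to $E_j'$ by the map
\begin{equation}\label{eq:glue1}
(x,y)\mapsto(Ax+B,\ Dy),\qquad D=2^{20j}A,
\end{equation}
where $A>0$ and $B$ are such that $E_j$ is sent onto $E_j'$. Glue $I_j'$ to $I_j$ by the map
\begin{equation}\label{eq:glue2}
(x,y)\mapsto(Ax,\ Dy+C),\qquad A=2^{20b_j+w_j}D,
\end{equation}
where $D>0$ and $C$ are such that $I_j'$ is sent onto $I_j$. These two gluings multiply slopes by $2^{20j}$ and $2^{-20b_j-w_j}$ respectively.

We say that a geodesic makes a \textbf{round of type $j$} if it starts on the vertical circle of $R$ at a point $(0,-y)$ with $1<y<2$, crosses $R$ to $E_j$, and then crosses $W_j$ to $I_j'$. It then enters $R$ again through $I_j$.

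\begin{lem}\label{lem:round}
Consider a geodesic entering $R$ at $(0,-y)$, with $1<y<2$, and with slope $2^{-\sigma}$.
\begin{enumerate}
\item If it makes a round of type $j$, then $\sigma=20m+r$ for an integer $m\equiv j\bmod p$ and a real $r$ with $|r|<6$. After the round its slope is $2^{-\sigma'}$, where
\[
\sigma'=20f(m)+r+w_j .
\]
\item If $\sigma=20m+r$ with $m\equiv j\bmod p$, $j\in J$ and $|r|\leq2$, then it makes a round of type $j$. It crosses $I_j'$ at a height which lies in $[2^{-2},2^{3}]$.
\end{enumerate}
\end{lem}

\begin{proof}
The lifted geodesic meets the horizontal axis at $x=2^{\sigma}y$. This point projects into $E_j$ exactly when $\sigma=20m+r$ with $m=pk+j$ for some $k\in\ZZ$, and
\begin{equation}\label{eq:cond1}
|r+\log y|<5 .
\end{equation}
In particular $-6<r<5$. We return to the chart of $E_j$ by $(x,y)\mapsto(2^{-20pk}x,2^{-20k}y)$. This multiplies the slope by $2^{20(p-1)k}$, so it becomes $2^{-20(k+j)-r}$. After the gluing \eqref{eq:glue1} the slope is $2^{-20k-r}$.

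The geodesic enters $W_j$ at a point $(-x',0)$ with $1<x'<2$. Its lift meets the vertical axis at height $2^{-20k-r}x'$. Apply $(x,y)\mapsto(2^{20a_jk}x,2^{20k}y)$. The height becomes $2^{-r}x'$ and the slope becomes $2^{-20a_jk-r}$. Since $\log x'-r$ lies in $(-5,7)$, the exit point projects into $I_j'$ exactly when
\begin{equation}\label{eq:cond2}
|\log x'-r|<5,
\end{equation}
and we are then in the chart of $I_j'$. The gluing \eqref{eq:glue2} gives $\sigma'=20(a_jk+b_j)+r+w_j$. This proves (1).

If $|r|\leq2$, then $r+\log y$ and $\log x'-r$ both lie in $(-2,3)$. So \eqref{eq:cond1} and \eqref{eq:cond2} hold, which proves (2).
\end{proof}

\subsection{Closing the surface}
On each boundary circle of $R$ and of the $W_j$, the complement of the windows is a non-empty finite union of arcs. We call them \textbf{unused}. Take two more quadrants $Q^{++}(1,2)$ and $Q^{--}(1,2)$, the \textbf{absorbers}, and match their circles with the unused arcs as follows.

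\begin{center}
\begin{tabular}{l|l}
unused arcs of & are glued to\\ \hline
the horizontal circle of $R$ & the horizontal circle of $Q^{++}$\\
the vertical circles of the $W_j$ & the vertical circle of $Q^{++}$\\
the horizontal circles of the $W_j$ & the horizontal circle of $Q^{--}$\\
the vertical circle of $R$ & the vertical circle of $Q^{--}$
\end{tabular}
\end{center}

Precisely, we cut each circle of an absorber at rational points into the required number of arcs. We glue each of them to one unused arc by a rational map $(x,y)\mapsto(Ax+B,Dy+C)$ with $A,D>0$. In each row of the table the two pieces lie on opposite sides of the arcs, so these are valid gluings.

The result is a closed connected oriented surface with a diagonal structure $X(w)$. It satisfies Proposition~\ref{prop:geometry}(1). The singularities are the images of the endpoints of the windows, and each has a neighbourhood made of half-discs. At an endpoint of a window, the window and the adjacent unused arc are glued to different annuli. So there are more than two half-discs, and the structure does not extend over the point.

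\begin{lem}\label{lem:onlyrounds}
Every closed geodesic of $X(w)$, suitably oriented, is a succession of rounds.
\end{lem}

\begin{proof}
The sign of the slope is constant along a geodesic, since the structure is diagonal. By Lemma~\ref{lem:hopf}, a closed geodesic has negative slope if it enters an absorber, and positive slope if it enters the reader or a writer. It cannot stay in the absorbers, because they are glued only to the reader and the writers. So it avoids the absorbers, and changes annulus only through windows.

Orient it upwards. By Lemma~\ref{lem:hopf} it crosses $R$ from the vertical circle to the horizontal one, and each $W_j$ from the horizontal circle to the vertical one. These crossings form rounds.
\end{proof}

\subsection{Closed geodesics and cycles}\label{sub:cycles}
We prove (3). Let $2^{-\sigma_i}$, $i\in\ZZ$, be the slopes of a closed geodesic at the beginning of its successive rounds. By Lemma~\ref{lem:round}(1) we have $\sigma_i=20m_i+r_i$ with $|r_i|<6$. This decomposition is unique, so $(m_i)$ is periodic. Moreover
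\[
20\bigl(m_{i+1}-f(m_i)\bigr)=r_i+w(m_i)-r_{i+1}.
\]
The right-hand side has absolute value less than $13$, so both sides vanish. Thus $(m_i)$ is a cycle, and $w(m_i)+\dots+w(m_{i'})=r_{i'+1}-r_i$. The amplitude is at most $12$.

We prove (2). Let $(m_i)$ be a cycle of period $n$ and amplitude at most $4$. There is an $n$-periodic sequence $(r_i)$ in $[-2,2]$ such that $r_{i+1}=r_i+w(m_i)$. Let $j$ be the residue of $m_{n-1}$. Start a geodesic into $R$ at $(0,-y)$, with $y\in\overline{\Delta_j}$ and slope $2^{-20m_0-r_0}$. By Lemma~\ref{lem:round} it makes $n$ rounds, whose types do not depend on $y$. It comes back to a point of $I_j$ with its initial slope.

This defines a continuous map from $\overline{\Delta_j}$ into $\Delta_j$, which has a fixed point. The corresponding geodesic is closed. It avoids the singularities, since it changes annulus only through open windows. The diagonal case of Proposition~\ref{prop:geometry} is proved.

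\begin{rem}
Take $p=4$, $w=0$, and let $f$ send $4k$, $4k+1$, $4k+2$, $4k+3$ to $2k$, $12k+4$, $2k+1$, $12k+10$. This is the $3x+1$ map. The proof shows that its cycles in $\ZZ$ are exactly the sequences $(m_i)$ of the closed geodesics of an explicit rational surface made of seven annuli.
\end{rem}

\section{Arbitrary genus (Proof of Proposition~\ref{prop:geometry}, second part)}\label{sec:genus}

The gluings \eqref{eq:glue2} create handles. We replace them by channels which go back across $W_j$ and $R$. This gives a surface of genus zero with boundary, which we then close up in any genus.

\subsection{Channels}
Let $M_0$ be the surface obtained from $R$ and the $W_j$ by the gluings \eqref{eq:glue1} alone. It has genus zero. Its boundary components are the vertical circles, together with one component formed by what remains of the horizontal circles.

A \textbf{corridor} in $R$ or $W_j$ is the part of the lifted quadrant lying between two rational parallel lines of positive slope which both cross it. It is a trapezoid with a horizontal end and a vertical end. Its \textbf{triple} is the corridor with the same middle line and three times the width. We only consider corridors thin enough for the triple to exist. Corridors need not embed in the annulus, and they may cross each other.

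For each $j$ choose corridors $K_j'$ in $W_j$ and $K_j$ in $R$ with the following properties. The ends of their triples project to embedded arcs, disjoint from each other and from the closures of the windows. Moreover the two arcs in each of the following pairs are neighbours along $\partial M_0$, with no other window or end between them:
\begin{itemize}
\item $I_j'$ and the vertical end of $K_j'$;
\item the horizontal ends of $K_j'$ and $K_j$;
\item the vertical end of $K_j$ and $I_j$.
\end{itemize}
For the second pair, it suffices to place both ends near the same endpoint of $E_j=E_j'$.

Let $\ell>0$ be a small rational number, and consider the rectangle $C_j=[-\ell,0]\times(-\overline{\Delta_j})$. Choose rational orientation-preserving affine maps which send $K_j'$ and $K_j$ onto trapezoids cutting $C_j$ from top to bottom. We require that, from left to right, one crosses $K_j'$ from its vertical end to its horizontal end, and then $K_j$ from its horizontal end to its vertical end. After a horizontal compression, we may assume that the images of the two triples lie within $\ell/20$ of the lines $x=-2\ell/3$ and $x=-\ell/3$ respectively.

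Removing the two trapezoids from $C_j$ leaves three \textbf{bands}. Glue them to $M_0$ as follows:
\begin{itemize}
\item along the ends of the corridors, by the maps just chosen;
\item along $I_j$, by the identity;
\item along $I_j'$, by the map \eqref{eq:glue2} followed by the translation by $(-\ell,0)$.
\end{itemize}
Call the resulting surface $M$. Each band joins two neighbouring arcs of one boundary component and respects the orientation, so $M$ has genus zero. The three bands and the two corridors form a \textbf{channel} from $I_j'$ to $I_j$, which develops onto $C_j$.

\subsection{Caps}
Glue to each boundary component of $M$ one boundary circle of a new Hopf half-plane, arc by arc, using rational affine maps. Each of these annuli has a free circle left. Cut it into two arcs and glue them together, so as to close the hole. This produces a sphere. To obtain genus $g\geq1$, treat one free circle differently: cut it into $4g$ arcs and identify them as the sides of a standard $4g$-gon.

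We obtain a structure $X(w)$ on $S$ which satisfies Proposition~\ref{prop:geometry}(1). Its singularities are the endpoints of the glued arcs. Those on $\partial M$ are surrounded by two half-discs and at least one more sector. The others are surrounded by one half-disc or by $4g$ of them. So the structure extends over none of these points.

\subsection{Closed geodesics}
Let $\gamma$ be a closed geodesic of $X(w)$. By Lemma~\ref{lem:hopf} it avoids the caps. So whenever it enters a band, it crosses it from one end to the other.

Let $h$ be the height of $C_j$. A band is longer than $\ell/5$, so a segment crossing it has slope at most $5h/\ell$ in absolute value. If this segment continues into a corridor, its height varies by at most $h/2$ over the horizontal extent of the triple. It therefore stays in the triple and leaves the quadrant through the other end of the triple. The only part of that end which is not glued to a cap is the end of the corridor. So $\gamma$ goes on into the next band.

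This applies in both directions along $\gamma$. Hence, if $\gamma$ meets a band, it runs through the whole channel, between $I_j'$ and $I_j$. By Lemma~\ref{lem:hopf}, each of its other passages through a quadrant joins a window on the vertical circle to a window on the horizontal circle. So $\gamma$, suitably oriented, is a succession of rounds, each followed by a channel. A channel does not change the slope. The proof of (3) in Section~\ref{sub:cycles} applies unchanged.

For (2), consider the geodesics used in Section~\ref{sub:cycles}. By Lemma~\ref{lem:round}(2) they enter the channels at heights lying in a compact subset of $-\Delta_j$, which depends neither on $w$ nor on $\ell$. Their slopes there are $2^{-20m_i-r_i}\leq4$, because $m_i\geq0$. So their height varies by at most $4\ell$ in a channel. If $\ell$ was chosen small enough, they run through the channel and reach $I_j$. The fixed point argument applies again, and Proposition~\ref{prop:geometry} is proved.

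\section{Counter machines (Proof of Proposition~\ref{prop:machine})}\label{sec:machine}

A counter machine has finitely many states and finitely many registers, each holding a non-negative integer. Every state carries one instruction of one of two kinds:
\begin{itemize}
\item add $1$ to a given register and go to a given state;
\item if a given register is positive, subtract $1$ from it and go to a given state, and otherwise go to another given state.
\end{itemize}
We allow a state to carry a letter, which is printed when its instruction is executed. A \textbf{configuration} consists of a state and the contents of the registers. Every algorithm can be carried out by a counter machine \cite[Chapter~11]{Min67}.

\subsection{A machine with prescribed cycles}
Write $L$ as the range of a partial computable function $n\mapsto u_n$. There is a counter machine with an initial state $s_0$, a final state $s_1$ and an input register, which behaves as follows. Start it in state $s_0$, with input $n$ and all other registers zero. If $u_n$ is undefined, it never reaches $s_1$. If $u_n$ is defined, it prints exactly $u_n$ and reaches $s_1$ with the input register again equal to $n$.

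We modify this machine in two ways. First we add a \textbf{clock} register, and let every existing instruction also add $1$ to the clock. Then we add \textbf{cleaning} states, beginning with $s_1$. They print nothing and do not advance the clock. They empty in turn each register other than the input, including the clock, and then return to $s_0$.

If $u_n$ is defined, the initial configuration with input $n$ is now periodic, and $u_n$ is printed along a period.

Conversely, consider any periodic orbit of configurations. It must visit a cleaning state, since otherwise the clock would increase forever. Cleaning always ends, and it ends in an initial configuration. So the orbit is a succession of complete runs from initial configurations, each followed by cleaning. The word printed along a period is thus, up to cyclic permutation, a concatenation of one or more words of $L$.

\subsection{Encoding by a Collatz system}
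We follow Conway \cite{Con72}. Attach a different odd prime to each register, and let $P$ be twice the product of these primes. Number the states $0,\dots,q-1$. Let $s$ be a state and $N$ an odd integer, positive or negative. The integer
\[
m=qN+s
\]
represents the configuration with state $s$ whose registers hold the exponents of the corresponding primes in $N$.

One step of the machine replaces $s$ by a state $s'$ and $N$ by $\rho N$, for a positive rational number $\rho$. Both $s'$ and $\rho$ depend only on $s$ and on $N \bmod P$. The denominator of $\rho$ is $1$, or is one of our primes and divides $N$. The integer $\rho N$ is again odd.

Let $p=qP$, and let $J$ be the set of integers $j=qi+s$ with $0\leq s<q$, $0\leq i<P$ and $i$ odd. If $m=pk+j$, then $N=Pk+i$, and the step sends $m$ to
\[
f(m)=(q\rho P)\,k+(q\rho i+s').
\]
Here $q\rho P$ is a positive even integer and $q\rho i+s'$ is an integer. So $f$ is a Collatz system. Label $j$ by the letter printed in state $s$, or by the empty word if there is none.

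Every cycle of $f$ represents a periodic orbit of configurations, which gives (2). Every periodic orbit of configurations is represented by a cycle of non-negative integers: take $N$ positive, with no prime factors other than those attached to the registers. This gives (1).

\section{Measuring the parameters (Proof of Proposition~\ref{prop:words})}\label{sec:words}

Let $0\leq a\leq b$ be integers with $b\geq1$, and let $1\leq i\leq d$. Define the word
\[
v_i(a,b)=z_1z_2\cdots z_b,\qquad
z_n=\begin{cases}
x_i\,x_0^{-1}&\text{if }\lfloor na/b\rfloor>\lfloor (n-1)a/b\rfloor,\\
x_i&\text{otherwise.}
\end{cases}
\]
The prefix $z_1\cdots z_n$ has weight $nc_i-\lfloor na/b\rfloor$. In particular $v_i(a,b)$ has weight $bc_i-a$. Let $\overline v$ denote the word $v$ written backwards with every letter inverted. For $\mathbf a\in\{0,\dots,b\}^d$ put
\[
u(\mathbf a,b)=v_1(a_1,b)\,\overline{v_1(a_1,b)}\ \cdots\ v_d(a_d,b)\,\overline{v_d(a_d,b)} .
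\]
This word has weight $0$ for every $c$. Let $L$ be the set of words $u(\mathbf a,b)$ for which the cube
\[
\Gamma(\mathbf a,b)=\prod_{i=1}^d\Bigl[\frac{a_i-12}{b},\frac{a_i+12}{b}\Bigr]
\]
is contained in $U$. Since $U$ is effectively open, $L$ is recursively enumerable.

Suppose $c\in U$. Take $b$ large and $a_i=\lfloor bc_i\rfloor$. Then $\Gamma(\mathbf a,b)\subset U$, so $u(\mathbf a,b)\in L$. For $0\leq n\leq b$ we have
\[
nc_i-\Bigl\lfloor \frac{na_i}{b}\Bigr\rfloor=n\Bigl(c_i-\frac{a_i}{b}\Bigr)+\Bigl(\frac{na_i}{b}-\Bigl\lfloor \frac{na_i}{b}\Bigr\rfloor\Bigr)\in[0,2).
\]
Any other prefix of $v_i(a_i,b)$ has one more letter $x_i$, so all prefixes have weight in $[0,3)$. Along $\overline{v_i(a_i,b)}$ the running weight takes the same values in reverse order. This proves (1).

Suppose now that $\Gamma(\mathbf a,b)\subset U$ and that all blocks of $u(\mathbf a,b)$ have weight in $[-12,12]$. The blocks $v_i(a_i,b)$ give $|bc_i-a_i|\leq12$ for every $i$. So $c\in\Gamma(\mathbf a,b)\subset U$, which proves (2). \qed

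\begin{thebibliography}{CMPP21}

\bibitem[BCN02]{BCN02} V. Blondel, J. Cassaigne, C. Nichitiu, \emph{On the presence of periodic configurations in Turing machines and in counter machines}, Theoret. Comput. Sci. 289 (2002).

\bibitem[BGT]{BGT} A. Boulanger, S. Ghazouani, G. Tahar, \emph{Closed geodesics in dilation surfaces}, arXiv:2110.06061.

\bibitem[CMPP21]{CMPP21} R. Cardona, E. Miranda, D. Peralta-Salas, F. Presas, \emph{Constructing Turing complete Euler flows in dimension 3}, Proc. Natl. Acad. Sci. USA 118 (2021).

\bibitem[Con72]{Con72} J. H. Conway, \emph{Unpredictable iterations}, Proceedings of the 1972 Number Theory Conference, University of Colorado, Boulder, 1972.

\bibitem[For26]{For26} G. Forni, \emph{Existence of a periodic orbit for billiards in polygons}, arXiv:2606.10102.

\bibitem[KCG94]{KCG94} P. Koiran, M. Cosnard, M. Garzon, \emph{Computability with low-dimensional dynamical systems}, Theoret. Comput. Sci. 132 (1994).

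\bibitem[Mas86]{Mas86} H. Masur, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. 53 (1986).

\bibitem[Min67]{Min67} M. Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem[Moo90]{Moo90} C. Moore, \emph{Unpredictability and undecidability in dynamical systems}, Phys. Rev. Lett. 64 (1990).

\bibitem[RTY94]{RTY94} J. Reif, J. D. Tygar, A. Yoshida, \emph{Computability and complexity of ray tracing}, Discrete Comput. Geom. 11 (1994).

\bibitem[Sch09]{Sch09} R. E. Schwartz, \emph{Obtuse triangular billiards II: one hundred degrees worth of periodic trajectories}, Experiment. Math. 18 (2009).

\bibitem[SS94]{SS94} H. Siegelmann, E. Sontag, \emph{Analog computation via neural networks}, Theoret. Comput. Sci. 131 (1994).

\bibitem[Tah21]{Tah21} G. Tahar, \emph{Horizon saddle connections, quasi-Hopf surfaces and Veech groups of dilation surfaces}, Geom. Dedicata (2021).

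\bibitem[Tar51]{Tar51} A. Tarski, \emph{A decision method for elementary algebra and geometry}, University of California Press, 1951.

\bibitem[Vor05]{Vor05} Ya. Vorobets, \emph{Periodic geodesics on generic translation surfaces}, in Algebraic and topological dynamics, Contemp. Math. 385, Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
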